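# A short proof of Kim's lemma over arbitrary sets in NSOP₁ theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrowolski, Kim and Ramsey proved Kim's lemma over arbitrary sets for NSOP₁ theories satisfying the existence axiom. We prove it directly from the definition of SOP₁, using only compactness, Ramsey's theorem and two textbook properties of dividing. The proof does not use Kim-independence over models, and it does not need the existence axiom. It also shows that the skew tree property is equivalent to SOP₁.

## 1. Introduction

Write $a\downarrow_A b$ if $\operatorname{tp}(a/Ab)$ does not fork over $A$, and $a\downarrow^d_A b$ if it does not divide over $A$. A *Morley sequence* over $A$ is an infinite $A$-indiscernible sequence $(a_i)$ with $a_i\downarrow_A a_{<i}$ for all $i$. A formula $\varphi(x,y)$ is *consistent along* $(a_i)$ if $\{\varphi(x,a_i)\}_i$ is consistent. The *existence axiom* says that $a\downarrow_A A$ for all $a$ and $A$.

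*Kim's lemma over $A$* says that consistency of a formula over $A$ along a Morley sequence in $p\in S(A)$ does not depend on the sequence chosen.

### Previous results

Kim [K1] proved the lemma for simple theories. Kaplan and Ramsey [KR] proved it over models of NSOP₁ theories. The best result over arbitrary sets is the main theorem of Dobrowolski, Kim and Ramsey [DKR, Theorem 3.5]: Kim's lemma holds over every set in an NSOP₁ theory with existence. They deduced symmetry of Kim-independence and the independence theorem for Lascar strong types.

Existence is a real restriction. Mutchnik [M] found an NSOP₁ theory in which it fails, although Kim, Kim and Lee [KKL] showed that its analogue for Kim-forking holds in every NSOP₁ theory.

The proof in [DKR] is the only earlier proof over sets that I know. It uses:

- the modeling theorem for indiscernible trees [KKS];
- a transfer from sets to models through the fundamental order, which needs existence;
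- Kim's lemma, symmetry and the independence theorem over models [KR], the last two of which rest on tree Morley sequences;
- the array criterion for SOP₁ [CR, KR].

### What is new

We prove the following stronger theorem without assuming any of these results.

**Theorem A.** *Let $T$ be NSOP₁ and let $A$ be any set. Let $I=(a_i)_{i<\omega}$ and $J=(b_i)_{i<\omega}$ be $A$-indiscernible, with $a_0\equiv_A b_0$, and suppose that $a_i\downarrow^d_A a_{<i}$ and $b_i\downarrow^d_A b_{<i}$ for all $i$. Then a formula $\varphi(x,y)$ over $A$ is consistent along $I$ if and only if it is consistent along $J$.*

Nonforking implies nondividing, so this contains [DKR, Theorem 3.5]. Since existence is not assumed, it also answers [DKR, Question 6.8]. Corollary 4 answers [DKR, Question 6.9(1)] on the skew tree property. I know of no earlier answer to either question.

The proof is in Sections 3 and 4. Its new ingredient is Lemma 2, in which a single indiscernible sequence plays the role of the model. Section 5 is not needed for Theorem A. It derives the two consequences mentioned above, also without indiscernible trees.

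Several ideas are borrowed. Lemma 1 is the interval argument behind SOP₃ ⇒ SOP₂ [DS]. Corollary 3 is the array criterion of [CR, Lemma 5.1] and [KR, Proposition 2.4], which we reprove. The outline of Section 4, placing copies of $I$ along $J$ and comparing two transversals, comes from [DKR].

## 2. Conventions

We work in a monster model of a complete theory $T$. A formula $\theta(x,w)$ has *SOP₁* if there are tuples $(w_\eta)_{\eta\in2^{<\omega}}$ such that

- $\theta$ is consistent along each branch, and
- $\theta(x,w_{\eta1})\wedge\theta(x,w_\nu)$ is inconsistent whenever $\eta0\unlhd\nu$.

Parameters in $\theta$ can be absorbed into $w$. By compactness, it suffices to find such trees of every finite height. Their roots may be omitted, since we can pass to the subtree above $\langle0\rangle$.

**Throughout, $T$ is NSOP₁**, meaning that no formula has SOP₁.

We use three standard facts, valid in every theory and over any base set; see [K2].

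**(R)** Given an infinite sequence and a set $C$, there is a $C$-indiscernible sequence, of any prescribed infinite order type, satisfying every formula over $C$ that holds of all increasing tuples from the given sequence. This is Ramsey's theorem with compactness.

**(D1)** If $a\downarrow^d b$ and $(b_i)$ is an infinite indiscernible sequence in $\operatorname{tp}(b)$, then there is $a'$ with $a'b_i\equiv ab$ for all $i$. Equivalently, some conjugate of $(b_i)$ consists of realizations of $\operatorname{tp}(b/a)$. The tuples may be infinite.

**(D2)** If $a_i\downarrow^d a_{<i}$ for all $i$, then $a_{\ge m}\downarrow^d a_{<m}$ for all $m$. This follows from base monotonicity and left transitivity of $\downarrow^d$.

## 3. Two lemmas on indiscernible sequences

**Lemma 1.** *Let $E=X^\frown Y$ be $C$-indiscernible, with $X$ and $Y$ infinite, and let $\alpha(z,y)$ and $\beta(z,y)$ be formulas over $C$. Suppose that*
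$$\{\alpha(z,e):e\in X\}\cup\{\beta(z,e):e\in Y\}$$
*is consistent. Then, for every decomposition $E=G^\frown H$, so is*
$$\{\beta(z,e):e\in G\}\cup\{\alpha(z,e):e\in H\}.$$

*Proof.* Otherwise there is $m$ such that $\beta$ on any $m$ terms is inconsistent with $\alpha$ on any $m$ later terms. By (R), replace $E$ with a $C$-indiscernible sequence made of blocks of $m$ terms, the blocks being indexed by $\mathbb Q$. Let $\alpha_t(z)$ and $\beta_t(z)$ be the conjunctions of $\alpha$ and of $\beta$ over block $t$.

Let $[s_\eta,t_\eta]$, for $\eta\in2^{<\omega}$, be the intervals of the middle-thirds construction of the Cantor set. Attach $\alpha_{s_\eta}\wedge\beta_{t_\eta}$ to the node $\eta$. Along a branch, every left endpoint precedes every right endpoint, so these formulas are consistent. Incomparable nodes have disjoint intervals, so their formulas are inconsistent. This gives SOP₁. ∎

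Let $B$ be an indiscernible sequence of order type $\omega$. A *continuation* of $B$ is a sequence $L$ of order type $\omega$ such that $B^\frown L$ is indiscernible. All continuations have the same type over $B$.

Call a finite or infinite sequence $c_0,c_1,\dots$ *$B$-free* if, for each $i$, some continuation of $B$ consists of realizations of $\operatorname{tp}(c_i/Bc_{<i})$.

**Lemma 2.** *If a formula $\varphi(x,y)$ over $B$ is consistent along the continuations of $B$, then it is consistent along every $B$-free sequence $(c_i)$.*

*Proof.* We prove consistency along $c_{<n}$ by induction on $n\ge1$, for all formulas at once, with $x$ of any finite length. For $n=1$, note that $c_0$ has the same type over $B$ as a term of a continuation.

Assume the statement for $n$. By compactness it then holds for partial types over $B$. Suppose that $\varphi$ is a counterexample for $n+1$. Put $\bar c=c_{<n}$ and
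$$\psi(x,\bar y):=\bigwedge_{i<n}\varphi(x,y_i),\qquad \bar y\perp y\ :=\ \neg\exists x\,\bigl(\psi(x,\bar y)\wedge\varphi(x,y)\bigr).$$
Then $\bar c\perp c_n$. By freeness there is a continuation $L$ such that
$$\bar c\perp e\quad\text{for all }e\in L.\tag{1}$$
Write $B=B_0^\frown B_1$, where $B_0$ is finite and contains the parameters of $\varphi$. The sequence $E=B_1^\frown L$ is $B_0$-indiscernible of order type $\omega+\omega$, and $\varphi$ is consistent along it.

Let $F$ be a finite subsequence of $E$. An *$h$-tree on $F$* consists of pairs $(\bar u_\eta,v_\eta)$ with $v_\eta\in F$, indexed by the nonempty $\eta\in2^{\le h}$, together with *witnesses* $\bar d=(d_\sigma)_{\sigma\in2^h}$, such that

- (i) $\psi(d_\sigma,\bar u_\eta)\wedge\varphi(d_\sigma,v_\eta)$ holds whenever $\emptyset\ne\eta\unlhd\sigma$;
- (ii) $\bar u_{\eta1}\perp v_\nu$ holds whenever $\eta0\unlhd\nu$.

If $h$-trees exist for all $h$, then $\psi(x,\bar y)\wedge\varphi(x,y)$ has SOP₁. So the following claim gives a contradiction. We abbreviate $\bigwedge_\sigma\varphi(d_\sigma,e)$ to $\varphi(\bar d,e)$, and likewise for $\psi$.

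**Claim.** *For each $h$ there is an $h$-tree on a finite initial segment $F$ of $E$ whose witnesses satisfy $\varphi(\bar d,e)$ for all $e\in E$ after $F$.*

For $h=0$, take $F=\emptyset$ and use consistency along $E$. Given such a tree for $h$, write
$$E=F^\frown F'^\frown(g,g')^\frown\cdots,\qquad |F'|=|F|.$$
We build two $h$-trees and join them.

*The left tree.* Deleting $F$ from $E$ does not change its type over $B_0$. So there is an $h$-tree $\mathcal T^0$ on $F'$ whose witnesses satisfy
$$\varphi(\bar d^0,e)\quad\text{for all $e$ after }F'.\tag{2}$$

*The right tree.* Let $\tau(\bar x)$ be the formula over $B_0F$ saying that $\bar x$ is the tuple of witnesses of some $h$-tree on $F$. The partial type over $B$
$$\{\tau(\bar x)\}\ \cup\ \{\varphi(\bar x,e):e\in B_1\setminus F\}\ \cup\ \{\varphi(\bar x,y)\}$$
is consistent along $L$, as the given witnesses show. By the induction hypothesis on $n$, it is consistent along $\bar c$. Together with (1), this gives a value of $(\bar x,\bar y)$, with $\bar y=\bar c$, that satisfies
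$$\tau(\bar x)\wedge\psi(\bar x,\bar y)\wedge\varphi(\bar x,e)\ \text{ for }e\in B_1\setminus F,\qquad \bar y\perp e\ \text{ for }e\in L.$$
Apply Lemma 1 to these two formulas and the $B_0F$-indiscernible sequence $E\setminus F$, with $G=F'^\frown(g)$. We obtain an $h$-tree $\mathcal T^1$ on $F$, with witnesses $\bar d^1$, and a tuple $\bar u$ such that
$$\psi(\bar d^1,\bar u),\qquad \bar u\perp e\ \text{ for }e\in G,\qquad \varphi(\bar d^1,e)\ \text{ for all $e$ after }g.\tag{3}$$

*Joining.* At the node $\langle0\rangle$ put $((g,\dots,g),g)$, with $\mathcal T^0$ above it. At the node $\langle1\rangle$ put $(\bar u,g')$, with $\mathcal T^1$ above it.

Condition (i) follows from (2) and (3). The only new instances of (ii) say that $\bar u\perp v_\nu$ for $\nu\unrhd\langle0\rangle$. They hold by (3), since these $v_\nu$ lie in $G$. We therefore have an $(h+1)$-tree on $F^\frown F'^\frown(g,g')$. By (2) and (3), its witnesses satisfy $\varphi$ at all later terms. This proves the claim and the lemma. ∎

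**Corollary 3.** *Suppose that $(c_i)_{i<\omega}$ is indiscernible and that $e_i\equiv_{e_{<i}c_{<i}}c_i$ for all $i<\omega$. Then every formula over $\emptyset$ that is consistent along $(e_i)$ is consistent along $(c_i)$.*

*Proof.* By (R), replace the sequence of pairs with an indiscernible sequence $(e_ic_i)_{i<\omega+\omega}$. This preserves the hypotheses and the types of finite subsequences of $(c_i)$. Let $B=(e_i)_{i<\omega}$. For $j\ge\omega$, the sequence $(e_i)_{i\ge j}$ is a continuation of $B$ consisting of realizations of $\operatorname{tp}(c_j/e_{<j}c_{<j})$. So $(c_j)_{j\ge\omega}$ is $B$-free, and Lemma 2 applies. ∎

## 4. Proof of Theorem A

Name $A$ by constants. We may assume that the tuples $a_i$ and $b_i$ are finite. Since $I$ and $J$ play symmetric roles, we assume that $\varphi$ is consistent along $I$ and prove that it is consistent along $J$.

By compactness, take an indiscernible sequence $B_*^\frown L_*$ whose finite subsequences, read backwards, have the types of the initial segments of $I$. Let $B_*$ have order type $\omega$, and let $L_*$ have order type $(2^{|T|})^+$. By (D2) and finite character, $B_*\downarrow^d L_*$. Call any conjugate of $L_*$ a *row*.

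**Step 1: place rows along $J$.** We choose rows $L_j$ for $j<\omega$, with first terms $c_j$, such that

- (a) $c_jc_{j-1}\dots c_0\equiv b_0b_1\dots b_j$;
- (b) $L_j$ is indiscernible over $L_{<j}$.

Suppose that $L_{<j}$ has been chosen. Then $c_{j-1}\dots c_0\equiv b_1\dots b_j$, and $b_{>0}\downarrow^d b_0$ by (D2). By (D1), there is a row all of whose terms $c$ satisfy $cc_{j-1}\dots c_0\equiv b_0\dots b_j$. By (R), we can take this row to be indiscernible over $L_{<j}$. Call it $L_j$.

**Step 2: find a common initial segment.** Conditions (a) and (b) are type-definable and pass to subsequences of $(L_j)$. So by (R) we may assume that $(L_j)_{j<\omega}$ is indiscernible. Since $B_*\downarrow^d L_*$, (D1) gives $B$ with $BL_j\equiv B_*L_*$ for every $j$. The formula $\varphi$ is consistent along the continuations of $B$, because it is consistent along $I$.

**Step 3: compare two transversals.** Choose $e_j\in L_j$ recursively as follows. There are at most $2^{|T|}$ types over $Be_{<j}$, so some subsequence of $L_j$ of order type $\omega$ has constant type over $Be_{<j}$. This subsequence is a continuation of $B$. Let $e_j$ be one of its terms.

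The sequence $(e_j)$ is $B$-free, so $\varphi$ is consistent along it by Lemma 2. By (b), $e_j\equiv_{e_{<j}c_{<j}}c_j$, and by (a), $(c_j)$ is indiscernible. Corollary 3 shows that $\varphi$ is consistent along $(c_j)$. By (a), it is consistent along $J$. ∎

### The skew tree property

A formula $\varphi$ has the *skew tree property* [DKR, Definition 6.1] if there are indiscernible sequences $(a_i)_{i<\omega+\omega}$ and $(b_i)_{i<\omega}$ such that

- $\varphi$ is consistent along $(a_i)$ but not along $(b_i)$;
- $b_0=a_\omega$, and $(b_i)$ is $a_{<\omega}$-indiscernible;
- $a_{\ge\omega}$ is $a_{<\omega}b_{>0}$-indiscernible.

SOP₁ implies this property [DKR, Lemma 6.2]. The converse now follows.

**Corollary 4.** *In an NSOP₁ theory, no formula has the skew tree property.*

*Proof.* Given such sequences, let $B=a_{<\omega}$. The continuation $a_{\ge\omega}$ consists of realizations of $\operatorname{tp}(b_0/Bb_{>0})$. By $B$-indiscernibility, each sequence $b_n,b_{n-1},\dots,b_0$ is $B$-free. By Lemma 2, $\varphi$ is consistent along $(b_i)$, a contradiction. ∎

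## 5. Symmetry and the independence theorem

**In this section only, assume existence.** Name the base set by constants and allow infinite tuples. We use extension, base monotonicity and left transitivity of $\downarrow$, the existence of Morley sequences, and basic facts about equality $\equiv^L$ of Lascar strong types [K2]. We also use the standard consequence of the Erdős–Rado theorem: for every sufficiently long sequence, there is an indiscernible sequence each of whose finite subsequences has the type of a subsequence of the original.

Call a partial type $\pi(x,b)$ *wide* if $\pi(x,y)$ is consistent along some Morley sequence in $\operatorname{tp}(b)$. By Theorem A, it is then consistent along all of them, so it does not Kim-divide. Write $a\downarrow^K b$ if $\operatorname{tp}(a/b)$ is wide. Equivalently, some Morley sequence over $\emptyset$ consists of realizations of $\operatorname{tp}(b/a)$.

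**(Ext)** *If $\pi(x,b)$ is wide, then for every $c$ it has a realization $a\downarrow^K bc$.*

To see this, realize $\pi$ along a Morley sequence in $\operatorname{tp}(bc)$. Make the sequence indiscernible over the realization by (R), and apply an automorphism.

By (Ext), a wide formula cannot imply a finite disjunction of formulas that are not wide. So Kim-forking equals Kim-dividing, and $\downarrow^K$ is the relation of [DKR].

**Theorem B** ([DKR, Corollary 4.9 and Theorem 5.8]).

1. *The relation $\downarrow^K$ is symmetric.*
2. *Suppose that $a\equiv^L a'$, $a\downarrow^K b$, $a'\downarrow^K c$ and $b\downarrow^K c$. Then there is $a''\downarrow^K bc$ with $a''\equiv^L_b a$ and $a''\equiv^L_c a'$.*

We follow the weak independence and zig-zag strategy of [KR, DKR]. The next lemma replaces their Morley trees with intervals in a linear order.

**Lemma 5.** *Let $X^\frown Y$ be a Morley sequence, with $X$ and $Y$ infinite. Suppose that the terms of $X$ realize $\operatorname{tp}(c/b)$ and those of $Y$ realize $\operatorname{tp}(c'/b)$. Then:*

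1. *$c\downarrow^K b$.*
2. *For partial types $p(x,y)$ and $q(x,z)$ over $\emptyset$, the type $p(x,b)\cup q(x,c)$ is wide if and only if $p(x,b)\cup q(x,c')$ is wide.*

*Proof.* Let $\kappa$ be large. At stage $t<\kappa$ we choose $c_t$, and $b_{rst}$ for all $r<s<t$. Let $D_t$ consist of everything chosen at earlier stages.

By extension, choose $c_t\downarrow D_t$ so that the finite subsequences of $c_{\le t}$ have the same types as those of $X^\frown Y$. By compactness, choose $b_{rst}\equiv b$ with
$$b_{rst}c_u\equiv bc\quad(r<u<s),\qquad b_{rst}c_u\equiv bc'\quad(s<u<t).\tag{4}$$
By existence and extension, we may also require $b_{rst}\downarrow_{c_{[r,t]}}D_r$. Base monotonicity and left transitivity give $c_{[r,t]}\downarrow D_r$, and hence
$$b_{rst}c_u\downarrow D_r\quad(r<u<t).\tag{5}$$

Apply Erdős–Rado to the sequence of indices, in an expansion where the coordinates of $c_t$ and $b_{rst}$ are functions of the indices. The size of this language does not depend on $\kappa$. We obtain a family indexed by $\mathbb Q$ in which the type of a finite subfamily depends only on the order type of its indices. It still satisfies (4) and, by finite character, (5).

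A *frame* is an increasing 4-tuple of rationals. Define two functions on frames by
$$w(r,u,s,t)=b_{rst}c_u,\qquad w'(r,s,u,t)=b_{rst}c_u.$$
Along frames each lying entirely to the right of the previous one, $w$ and $w'$ give Morley sequences in $\operatorname{tp}(bc)$ and $\operatorname{tp}(bc')$, by (4) and (5).

Call frames $(f_i)_{i<\omega}$ *nested* if, for a fixed $k\in\{1,2,3\}$, each $f_{i+1}$ lies in the $k$-th gap of $f_i$. Given nested frames, choose frames $\hat f_i$ to the right of $f_i$, lying in the same gap of $f_{i-1}$ when $i>0$. Then $w(f_i)$ and $w(\hat f_i)$ have the same type over all $w(f_j)$ and $w(\hat f_j)$ with $j<i$. Both sequences are indiscernible, and the second is a Morley sequence read backwards. Corollary 3, applied in both directions and one formula at a time, gives:

> (∗) A partial type over $bc$ is wide if and only if it is consistent along $(w(f_i))_i$. The same holds for $bc'$ and $w'$.

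For (1), nest frames $(r_i,u_i,s_i,t_i)$ in the first gap. By (4), $b_{r_is_it_i}c_{u_n}\equiv bc$ for all $i\le n$. So $\operatorname{tp}(c/b)$ is wide by (∗).

For (2), suppose that $p(x,b)\cup q(x,c)$ is wide, and nest frames $(r_i,u_i,s_i,t_i)$ in the last gap. By (∗),
$$\bigcup_i\bigl(p(x,b_{r_is_it_i})\cup q(x,c_{u_i})\bigr)$$
is consistent. The frames $(r_i,s_i,u_{i+1},t_i)$, for even $i$, are again nested in the last gap. So (∗) for $w'$ shows that $p(x,b)\cup q(x,c')$ is wide.

For the converse, nest frames $(r_i,s_i,u_i,t_i)$ in the first gap. Then pass in the same way to $(r_i,u_{i+1},s_i,t_i)$, for even $i$. ∎

*Proof of Theorem B.* Symmetry is Lemma 5(1) with $c'=c$. We prove the second part. Below, "long" means long enough for the pigeonhole arguments.

**Reduction to models.** By (Ext) and an automorphism, there is a model $N\supseteq b$ with $a\downarrow^K N$. The same argument and symmetry give models $M_b\supseteq b$ and $M_c\supseteq c$ with $M_b\downarrow^K M_c$.

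By (Ext), we can move $a$ over $N$ so that $a\downarrow^K M_b$. This preserves its Lascar strong type over $b$. Treat $a'$ and $M_c$ likewise. We may therefore assume that $b$ and $c$ enumerate models.

Put $p(x,b)=\operatorname{tp}(a/b)$ and $q(x,c)=\operatorname{tp}(a'/c)$. Call a conjugate $\tilde c$ of $c$ *good* if $p(x,b)\cup q(x,\tilde c)$ is wide. This depends only on $\operatorname{tp}(\tilde c/b)$. By (Ext), it suffices to show that $c$ is good.

**There is a good $c^*\equiv^L c$ with $b\downarrow^K c^*$.** Choose $c_1\equiv^L c$ with $ac_1\equiv a'c$. Let $m\supseteq a$ enumerate a model with $m\downarrow_a bc_1$. By (R), the Morley sequences witnessing $a\downarrow^K b$ and $a\downarrow^K c_1$ can be taken to be $a$-indiscernible. So (D1) over $a$ gives $m\downarrow^K b$ and $m\downarrow^K c_1$.

By symmetry, there is a long Morley sequence $(m_i)$ with $m_0=m$ and $m_ib\equiv mb$ for all $i$. By symmetry and Theorem A, there is $c_2$ with $m_ic_2\equiv mc_1$ for all $i$. In particular $c_2\equiv_m c_1$, so $c_2\equiv^L c$.

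Infinitely many $m_i$ have the same type over $bc_2$. For such $i$ we have $bc_2\downarrow^K m_i$, and hence $m_i\downarrow^K bc_2$. The copy of $a$ in $m_i$ realizes $p(x,b)\cup q(x,c_2)$, so $c_2$ is good.

Take a Morley sequence $(b^ic^i)_{i\in\mathbb Z}$ with $b^0c^0=bc_2$, and put $c^*=c^{-1}$. Then $c^*\equiv^L c$. Also $b\downarrow c^*$, so $b\downarrow^K c^*$. The Morley sequence $(b^{2i}c^{2i-1})_i$ shows that $c^*$ is good.

**Goodness passes from $c^*$ to $c$.** Let $C$ be a long Morley sequence that starts with $c$ and consists of realizations of $\operatorname{tp}(c/b)$. Move it by a Lascar strong automorphism so that it starts with $c^*$. Since $b\downarrow^K c^*$, an automorphism fixing the model $c^*$ then moves it to a sequence $C^*$ of realizations of $\operatorname{tp}(c^*/b)$.

Thus $C\equiv^L C^*$. So there are $C=C_0,\dots,C_n=C^*$ such that each pair $C_j,C_{j+1}$ begins an indiscernible sequence. By (D2) and (D1), there are long sequences $Z_j$ such that both $C_j^\frown Z_j$ and $C_{j+1}^\frown Z_j$ are Morley.

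In each $C_j$ and each $Z_j$, fix an infinite subsequence of constant type over $b$. Lemma 5(2) carries goodness along these subsequences, in the order $C_n,Z_{n-1},C_{n-1},\dots,C_0$. Hence $c$ is good. ∎
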